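\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{Impurity bound excitons with zero range interactions:\\ a short proof by a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the one-dimensional model with zero range interactions for an exciton near an impurity of charge $\kappa>0$. Have, Kova\v{r}\'{\i}k, Pedersen and Cornean showed that a weak impurity binds exactly one state, with binding energy $16(4/\pi-1)^2\kappa^4+\mathcal{O}(\kappa^5)$, and that binding stops at a critical charge. We derive both results from one elementary trace inequality, without resolvent expansions. The proof gives explicit constants: the bound state is unique for $\kappa\le 1/4$, and the critical charge lies between $1$ and $9$.
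\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns an electron and a hole which move on a line and interact, through contact potentials, with each other and with a fixed impurity. The question is for which values of the impurity charge the three particles form a bound state, and how large the binding energy is when the charge is small. The answers were found by Have, Kova\v{r}\'{\i}k, Pedersen and Cornean \cite{HKPC}. Our aim is to give short and self-contained proofs of their theorems.

In \cite{HKPC} Krein's formula turns the problem into the inversion of a $3\times3$ matrix of operators. The matrix is reduced with the Feshbach formula and the Birman--Schwinger principle, its regular part is controlled by Paley--Wiener estimates, and the eigenvalue is obtained as a fixed point. Heat kernels and analytic perturbation theory are then used for non-degeneracy and monotonicity. The sequel \cite{CKP} treats large charges for multiplicative potentials. In one dimension it projects onto a two-body ground state and continues with a similar resolvent analysis.

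A binding energy of fourth order is typical of one-dimensional perturbations with zero mean \cite{Si}. For a deformed waveguide this order was obtained variationally by Exner and Vugalter \cite{EV}. Variational derivations of sharp weak coupling asymptotics can be found in \cite{FMV,EFK}, and a variational existence proof for attractive $\delta$ interactions on rays in \cite{Pa}. We borrow two ideas from the earlier literature: splitting off the lowest transverse mode, as in \cite{EV,CKP}, and using the sharp one-dimensional Sobolev inequality to find the leading coefficient, as in \cite{EFK}.

The simplification comes from the following observation. The interactions are supported on three lines in the plane, and for both small and large charge one of the lines dominates. On the other two lines, every wave function equals one and the same multiple of a fixed exponential, up to an error controlled by its energy above the threshold. For small charge this replaces the impurity by a form of rank two, which can be minimized exactly. For large charge it compares the attraction directly with the repulsion.

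Section \ref{sec:results} defines the model and states the results. Section \ref{sec:framework} contains the trace inequality and the determination of the essential spectrum. The main theorem is proved in Section \ref{sec:small}, and the results on large charges in Sections \ref{sec:large} and \ref{sec:cor}.

\section{The Model and The Main Results}\label{sec:results}
As in the theorems of \cite{HKPC}, the impurity is infinitely heavy. For $\kappa,\tilde\kappa>0$ let
\begin{equation}
H_{\kappa,\tilde\kappa}=-\tfrac12\Delta-\delta(x-y)+\tilde\kappa\,\delta(x)-\kappa\,\delta(y)
\end{equation}
be the operator in $L^2(\R^2)$ defined by the quadratic form \eqref{eq:q} below. An impurity of charge $\kappa$ corresponds to $H_\kappa:=H_{\kappa,\kappa}$, and we put $E(\kappa):=\inf\sigma(H_\kappa)$.

The main result is \cite[Theorem 2.1]{HKPC}, here with an explicit range of uniqueness.

\begin{thm}\label{thm:main}
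For $0<\kappa\le1/\sqrt2$ the number $E(\kappa)$ is a non-degenerate discrete eigenvalue of $H_\kappa$, and it is strictly decreasing in $\kappa$. For $0<\kappa\le1/4$ there is no other discrete eigenvalue. As $\kappa\downarrow0$,
\begin{equation}\label{eq:asymp}
E(\kappa)=-\frac14-16\Big(\frac4\pi-1\Big)^2\kappa^4+\mathcal{O}(\kappa^5).
\end{equation}
\end{thm}

The same method gives quantitative versions of \cite[Theorem 2.2 and Corollary 2.3]{HKPC}.

\begin{thm}\label{thm:large}
If $\tilde\kappa>1$ and $\kappa\ge 8\tilde\kappa/(\tilde\kappa-1)$, the discrete spectrum of $H_{\kappa,\tilde\kappa}$ is empty. If $0<\tilde\kappa<1$ and $\kappa\ge1/\sqrt2$, it is not empty.
\end{thm}

\begin{corollary}\label{cor:critical}
There is a number $\kappa_c\in[1,9]$ such that, for $\kappa>0$, the operator $H_\kappa$ has a discrete eigenvalue if and only if $\kappa<\kappa_c$.
\end{corollary}

For comparison, the numerical value reported in \cite{HKPC} is $\kappa_c\approx1.546$.

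\section{The Framework}\label{sec:framework}
All norms are $L^2$ norms. Integrating $(|f|^2)'$ on either side of a point $s$ gives
\begin{equation}\label{eq:sobolev}
|f(s)|^2\le\|f\|\,\|f'\|,\qquad f\in H^1(\R).
\end{equation}
For a function $\psi(s,u)$ let $(\tau_m\psi)(u):=\psi(mu,u)$ be its trace on the line $s=mu$. We apply \eqref{eq:sobolev} for each fixed $u$ and integrate, which yields
\begin{equation}\label{eq:trace}
\|\tau_m\psi\|^2\le\|\psi\|\,\|\partial_s\psi\|,\qquad \psi\in H^1(\R^2).
\end{equation}
Interactions on lines are thus infinitesimally form bounded with respect to $-\Delta$. Hence
\begin{equation}\label{eq:q}
q[\psi]=\tfrac12\|\nabla\psi\|^2-\int_\R|\psi(x,x)|^2\di x+\tilde\kappa\int_\R|\psi(0,y)|^2\di y-\kappa\int_\R|\psi(x,0)|^2\di x
\end{equation}
is closed and bounded below on $H^1(\R^2)$. Its self-adjoint operator is $H_{\kappa,\tilde\kappa}$.

We will compare $q$ with the form of a single attractive line,
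\begin{equation}
h[\psi]:=\|\nabla\psi\|^2+\|\psi\|^2-2\int_\R|\psi(s,0)|^2\di s .
\end{equation}
The substitution $s=(x+y)/2$, $u=(x-y)/2$ shows that $4H_{\kappa,\tilde\kappa}+1$ is unitarily equivalent to the operator with the form
\begin{equation}\label{eq:small-form}
h[\psi]+4\tilde\kappa\|\tau_{-1}\psi\|^2-4\kappa\|\tau_1\psi\|^2 .
\end{equation}
Likewise, under $s=\kappa x$, $u=\kappa y$ the operator $2\kappa^{-2}H_{\kappa,\tilde\kappa}+1$ corresponds to
\begin{equation}\label{eq:large-form}
h[\psi]+\frac2\kappa\big(\tilde\kappa\|\tau_0\psi\|^2-\|\tau_1\psi\|^2\big).
\end{equation}

Let $\varphi(u):=e^{-|u|}$, so that $\|\varphi\|=1$. To $\psi\in H^1(\R^2)$ we associate a function $g\in H^1(\R)$ and a number $\gamma(\psi)$:
\begin{equation}
g(s):=\int_\R\varphi(u)\psi(s,u)\di u,\qquad \gamma(\psi):=g(0).
\end{equation}
Both theorems rest on the next lemma.

\begin{lem}\label{lem:key}
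For all $\psi\in H^1(\R^2)$ we have $h[\psi]\ge\|g'\|^2\ge0$ and
\begin{equation}\label{eq:key}
\|\tau_m\psi-\gamma(\psi)\varphi\|^2\le h[\psi],\qquad |m|\le1 .
\end{equation}
\end{lem}
\begin{proof}
Let $t[f]:=\|f'\|^2+\|f\|^2-2|f(0)|^2$ on $H^1(\R)$. Since $-\varphi''+\varphi=2\delta$, adding a multiple of $\varphi$ to $f$ does not change $t[f]$. For $f\perp\varphi$ it follows that
\[
t[f]=t[f-f(0)\varphi]\ge\|f-f(0)\varphi\|^2\ge\|f\|^2 .
\]
Write $\psi(s,u)=g(s)\varphi(u)+\chi(s,u)$. For almost every $s$, both $\chi(s,\cdot)$ and $\partial_s\chi(s,\cdot)$ are orthogonal to $\varphi$. Therefore
\[
h[\psi]=\|\partial_s\psi\|^2+\int_\R t[\chi(s,\cdot)]\di s\ge\|g'\|^2+\|\partial_s\chi\|^2+\|\chi\|^2 .
\]
Next, $\tau_m\psi-\gamma(\psi)\varphi=(g(mu)-g(0))\varphi+\tau_m\chi$, and $|g(mu)-g(0)|^2\le|u|\,\|g'\|^2$. Using $\int|u|\varphi^2\di u=1/2$ and \eqref{eq:trace} we get
\[
\|\tau_m\psi-\gamma(\psi)\varphi\|^2\le\|g'\|^2+2\|\chi\|\,\|\partial_s\chi\|\le h[\psi].\qedhere
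\]
\end{proof}

The essential spectrum is the one predicted by the HVZ theorem. We include the standard localization proof, cf.\ \cite[Chapter 3]{CFKS}.

\begin{lem}\label{lem:ess}
We have $\sigma_{\rm ess}(H_{\kappa,\tilde\kappa})=[\Sigma,\infty)$, where $\Sigma:=\min\{-1/4,-\kappa^2/2\}$.
\end{lem}
\begin{proof}
Let $\xi\in\R$ and let $\zeta\in C_0^\infty(-1,1)$ equal $1$ near $0$. The functions
\[
n^{-1/2}e^{i\xi s}\,\zeta(s/n-3)\,\zeta(u/n)\,\varphi(u)
\]
vanish near the lines $s=mu$, $|m|\le1$. They form a Weyl sequence at the energy $\xi^2$ for both \eqref{eq:small-form} and \eqref{eq:large-form}. Hence $[\Sigma,\infty)\subset\sigma_{\rm ess}(H_{\kappa,\tilde\kappa})$.

For the converse, choose smooth real functions of $(x,y)$ with $j_0^2+j_1^2+j_2^2=1$, depending only on the polar angle outside a disc, such that $j_0$ has compact support, $j_1=0$ on $\{y=0\}$ and $j_2=0$ on $\{x=y\}$. Given $\epsilon>0$, we can arrange $\sum_i|\nabla j_i|^2\le2\epsilon$ by a dilation. Since $h\ge0$, \eqref{eq:small-form} and \eqref{eq:large-form} give $q[j_i\psi]\ge\Sigma\|j_i\psi\|^2$ for $i=1$ and $i=2$, respectively. As $q$ is bounded below, the IMS formula yields
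\[
q[\psi]=\sum_{i}\Big(q[j_i\psi]-\tfrac12\|\psi\nabla j_i\|^2\Big)\ge(\Sigma-\epsilon)\|\psi\|^2-C\|j_0\psi\|^2 .
\]
If $\lambda$ is in the essential spectrum, there are normalized $\psi_n\rightharpoonup0$ with $q[\psi_n]\to\lambda$. They are bounded in $H^1(\R^2)$, so $\|j_0\psi_n\|\to0$ by Rellich's theorem. Thus $\lambda\ge\Sigma-\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:small}
By \eqref{eq:small-form}, the operator $4H_\kappa+1$ corresponds to the form
\[
Q_\kappa[\psi]:=h[\psi]+4\kappa\big(\|\tau_{-1}\psi\|^2-\|\tau_1\psi\|^2\big).
\]
Insert $\tau_{\pm1}\psi=\gamma(\psi)\varphi+r_\pm$ and expand the squares. The terms $|\gamma(\psi)|^2$ cancel, and by Lemma \ref{lem:key} both numbers $\|r_\pm\|^2$ lie between $0$ and $h[\psi]$. Hence
\begin{equation}\label{eq:compare}
\big|\,Q_\kappa[\psi]-h[\psi]-4\kappa\,W[\psi]\,\big|\le4\kappa\,h[\psi],
\end{equation}
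where
\[
W[\psi]:=2\re\big(\overline{\gamma(\psi)}L(\psi)\big),\qquad L(\psi):=\int_\R\varphi\,(\tau_{-1}\psi-\tau_1\psi)\di u .
\]

The form $W$ has rank two. We minimize it relative to $h_k[\psi]:=h[\psi]+k^2\|\psi\|^2$. The result involves the integral
\begin{equation}
b(k):=\frac1{\pi^2}\int_{\R^2}\Big(\frac1A-\frac1B\Big)^2\frac{\di p_1\di p_2}{A+B+2k^2},\qquad A:=1+p_1^2,\quad B:=1+p_2^2 .
\end{equation}

\begin{lem}\label{lem:rank-two}
For every $k>0$,
\[
\min_{\psi\in H^1(\R^2)\setminus\{0\}}\frac{W[\psi]}{h_k[\psi]}=-\sqrt{\frac{b(k)}{2k}}\,.
\]
\end{lem}
\begin{proof}
Let $\psi_e$ and $\psi_o$ be the even and odd parts of $\psi$ with respect to $u$. Then
\[
h_k[\psi]=h_k[\psi_e]+h_k[\psi_o],\qquad\gamma(\psi)=\gamma(\psi_e),\qquad L(\psi)=L(\psi_o).
\]
The function $g$ depends only on $\psi_e$, so \eqref{eq:sobolev} and Lemma \ref{lem:key} give
\begin{equation}\label{eq:even}
2k\,|\gamma(\psi_e)|^2\le\|g'\|^2+k^2\|g\|^2\le h_k[\psi_e],
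\end{equation}
with equality for $\psi_e=e^{-k|s|}\varphi(u)$.

The odd part vanishes on the line $u=0$. In terms of its unitary Fourier transform $\hat\psi_o(\xi,\eta)$ we therefore have
\[
h_k[\psi_o]=\int_{\R^2}\omega\,|\hat\psi_o|^2\di\xi\di\eta,\qquad L(\psi_o)=\int_{\R^2}\mu\,\hat\psi_o\di\xi\di\eta,
\]
where
\[
\omega=\xi^2+\eta^2+1+k^2,\qquad\mu=\frac1\pi\Big(\frac1{1+(\xi-\eta)^2}-\frac1{1+(\xi+\eta)^2}\Big).
\]
The formula for $L$ follows from $\int e^{ipu}\varphi(u)\di u=2/(1+p^2)$, first for Schwartz functions and then by density. The substitution $p_1=\xi-\eta$, $p_2=\xi+\eta$ shows that $\int\mu^2/\omega=b(k)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:odd}
|L(\psi_o)|^2\le b(k)\,h_k[\psi_o].
\end{equation}
Equality holds for $\hat\psi_o=-\mu/\omega$, which defines an element of $H^1(\R^2)$ that is odd in $u$.

Combining \eqref{eq:even} and \eqref{eq:odd} we find
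\[
W[\psi]\ge-2\sqrt{\frac{b(k)}{2k}}\,\sqrt{h_k[\psi_e]\,h_k[\psi_o]}\ge-\sqrt{\frac{b(k)}{2k}}\;h_k[\psi].
\]
Both steps are equalities for the sum of the two optimizers, each scaled by a positive factor to have $h_k=1$.
\end{proof}

\begin{lem}\label{lem:b}
We have $b(0)=4/\pi-1$ and $b(0)/(1+k^2)\le b(k)\le b(0)$.
\end{lem}
\begin{proof}
The inequalities hold because $A+B\ge2$. To compute $b(0)$ we use
\[
\Big(\frac1A-\frac1B\Big)^2\frac1{A+B}=\frac1{AB^2}-\frac3{A^2B}+\frac4{A^2(A+B)}\,.
\]
Since $\int A^{-1}\di p_1=\pi$, $\int A^{-2}\di p_1=\pi/2$ and $\int(A+B)^{-1}\di p_2=\pi/\sqrt{2+p_1^2}$,
\[
\pi^2b(0)=-\pi^2+4\pi\int_\R\frac{\di p}{(1+p^2)^2\sqrt{2+p^2}}
=-\pi^2+4\pi\bigg[\frac{p\sqrt{2+p^2}}{2(1+p^2)}\bigg]_{-\infty}^{\infty}=4\pi-\pi^2.\qedhere
\]
\end{proof}

\noindent\textbf{Existence.} For $k>0$ define
\[
M(k):=\inf_{\psi\neq0}\frac{Q_\kappa[\psi]+k^2\|\psi\|^2}{h_k[\psi]}\,.
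\]
We divide \eqref{eq:compare} by $h_k[\psi]\ge h[\psi]$ and use Lemma \ref{lem:rank-two}. This gives
\begin{equation}\label{eq:M}
\bigg|\,M(k)-1+4\kappa\sqrt{\frac{b(k)}{2k}}\,\bigg|\le4\kappa .
\end{equation}
By Lemma \ref{lem:b}, $M(k)\to-\infty$ as $k\downarrow0$. So $Q_\kappa$ takes negative values, which means that $E(\kappa)<-1/4$ for every $\kappa>0$. If $\kappa\le1/\sqrt2$, then $\Sigma=-1/4$, and $E(\kappa)$ is a discrete eigenvalue by Lemma \ref{lem:ess}.

\medskip
\noindent\textbf{Asymptotics.} Now fix $k>0$ by $4E(\kappa)+1=-k^2$. The infimum of $Q_\kappa[\psi]+k^2\|\psi\|^2$ over normalized $\psi$ is then zero. Since $h_k[\psi]\ge k^2\|\psi\|^2$, also $M(k)=0$. For $\kappa<1/4$, \eqref{eq:M} becomes
\begin{equation}\label{eq:two-sided}
\frac{8\,b(k)\,\kappa^2}{(1+4\kappa)^2}\le k\le\frac{8\,b(k)\,\kappa^2}{(1-4\kappa)^2}\,.
\end{equation}
Lemma \ref{lem:b} gives first $k=\mathcal{O}(\kappa^2)$ and then $b(k)=4/\pi-1+\mathcal{O}(\kappa^4)$. Thus $k=8(4/\pi-1)\kappa^2+\mathcal{O}(\kappa^3)$, and \eqref{eq:asymp} follows from $E(\kappa)=-(1+k^2)/4$.

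\medskip
\noindent\textbf{Uniqueness.} Let $\kappa\le1/4$. If $\gamma(\psi)=0$, then $W[\psi]=0$, and \eqref{eq:compare} gives $Q_\kappa[\psi]\ge(1-4\kappa)h[\psi]\ge0$. These $\psi$ form a subspace of codimension one. By the min-max principle $H_\kappa$ has at most one eigenvalue below $-1/4$, and by Lemma \ref{lem:ess} every discrete eigenvalue lies there.

\medskip
\noindent\textbf{Monotonicity.} For $0<\kappa<\kappa'$ we have $Q_{\kappa'}=\frac{\kappa'}\kappa Q_\kappa-\big(\frac{\kappa'}\kappa-1\big)h\le\frac{\kappa'}\kappa Q_\kappa$. Because $4E(\kappa)+1$ is negative,
\[
4E(\kappa')+1\le\frac{\kappa'}{\kappa}\big(4E(\kappa)+1\big)<4E(\kappa)+1 .
\]

\medskip
\noindent\textbf{Non-degeneracy.} We adapt the classical argument that a ground state cannot change sign. Let $\kappa\le1/\sqrt2$ and $N:=\ker(H_\kappa-E(\kappa))$. The three lines cut the plane into six open sectors. In each of them, any $v\in N$ solves $-\frac12\Delta v=E(\kappa)v$ and is therefore real analytic. Suppose that $v$ vanishes in one sector. Then its trace on the two bounding rays is zero, so the same equation holds weakly across these open rays. By analyticity $v$ vanishes in the adjacent sectors, and repeating this gives $v=0$.

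Now let $\psi\in N$ be real, with positive and negative parts $\psi^\pm\in H^1(\R^2)$. The non-negative form $q-E(\kappa)\|\cdot\|^2$ vanishes exactly on $N$, and its value at $\psi$ is the sum of its values at $\psi^+$ and $\psi^-$. Hence $\psi^\pm\in N$. In a fixed sector these two functions are analytic and their product is zero. One of them thus vanishes in that sector, and so everywhere. We conclude that no real element of $N$ changes sign. The space $N$ is invariant under complex conjugation. If its dimension exceeded one, it would contain a real function $\psi\ne0$ orthogonal to $e^{-x^2-y^2}$, and this function would change sign. Hence $\dim N=1$, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}
In both parts of the theorem $\kappa\ge1/\sqrt2$, so that $\Sigma=-\kappa^2/2$. By Lemma \ref{lem:ess}, the discrete spectrum is empty precisely when the form \eqref{eq:large-form} is non-negative.

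Let $\tilde\kappa>1$. Applying \eqref{eq:key} with $m=0$ and $m=1$ gives $\|\tau_1\psi\|\le\|\tau_0\psi\|+2h[\psi]^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\|\tau_1\psi\|^2\le\tilde\kappa\|\tau_0\psi\|^2+\frac{4\tilde\kappa}{\tilde\kappa-1}\,h[\psi].
\]
Hence \eqref{eq:large-form} is non-negative as soon as $\kappa\ge8\tilde\kappa/(\tilde\kappa-1)$.

Let $0<\tilde\kappa<1$. At $\psi=e^{-k|s|}\varphi(u)$ the form \eqref{eq:large-form} takes the value
\[
k+\frac2\kappa\Big(\tilde\kappa-\frac1{1+k}\Big),
\]
which is negative for small $k>0$. \qed

\section{Proof of Corollary \ref{cor:critical}}\label{sec:cor}
Here we follow the scaling argument of \cite{HKPC}. Let $S$ be the set of those $\kappa>0$ for which $H_\kappa$ has no discrete eigenvalue. By Theorems \ref{thm:main} and \ref{thm:large}, $S\subset[1,\infty)$ and $9\in S$. A number $\kappa\ge1$ belongs to $S$ if and only if \eqref{eq:large-form} with $\tilde\kappa=\kappa$ is non-negative, that is,
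\[
h[\psi]+2\|\tau_0\psi\|^2\ge\frac2\kappa\,\|\tau_1\psi\|^2\qquad\text{for all }\psi\in H^1(\R^2).
\]
This condition is closed in $\kappa$ and persists when $\kappa$ increases. Hence $S=[\kappa_c,\infty)$ with $1\le\kappa_c\le9$. \qed

\section{Conclusions}
We have recovered the two theorems and the corollary of \cite{HKPC} from the trace inequality \eqref{eq:key}. For small charge, the coefficient of $\kappa^4$ comes from two sharp bounds, one for states that are even under the exchange of the electron and the hole and one for odd states. The argument also gives the non-asymptotic estimate \eqref{eq:two-sided}. We have not tried to optimize the range $\kappa\le1/4$ for uniqueness or the bounds on $\kappa_c$.

\end{document}
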